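\documentclass[12pt]{amsart}
\usepackage{fullpage,url,colonequals,amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Adeles}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\To}{\longrightarrow}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\fib}{fib}
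\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Class number formulas for arbitrary $1$-dimensional schemes at all positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analytic class number formula for every separated finite-type $\Z$-scheme of dimension at most $1$, reduced or not. For proper such schemes, with arbitrary singularities, we also give a formula for the zeta value at each integer $n\ge2$. The latter is unconditional when the residue fields of characteristic $0$ are abelian over $\Q$; in general its error is exactly the error in Lichtenbaum's conjecture for those fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme of finite type over $\Z$. Its zeta function is $\zeta_X(s)=\prod_x(1-q_x^{-s})^{-1}$, where $x$ runs over the closed points and $q_x$ is the size of the residue field. For the ring of integers of a number field, the formula of Dirichlet and Dedekind gives the residue at $s=1$. Jordan and Poonen \cite[Theorem~1.1]{JP} extended it to every reduced affine $X=\Spec\sO$ of pure dimension $1$: if $X$ has $m$ components, then, in their notation,
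\begin{equation}\label{E:JP}
\lim_{s\to1}(s-1)^m\zeta_X(s)=\frac{2^{r_1}(2\pi)^{r_2}\,h(\sO)\,R(\sO)\prod_{v\in S_{\mathrm{nonarch}}}\bigl((1-q_v^{-1})/\log q_v\bigr)}{w(\sO)\,\lvert\Disc\sO\rvert^{1/2}}.
\end{equation}
Three restrictions remain:
\begin{itemize}
\item $X$ is reduced. Otherwise $\sO^\times$ can fail to be finitely generated, and $R(\sO)$ is undefined \cite[Remark~1.3]{JP}.
\item $X$ is affine and of pure dimension.
\item The formula concerns only the point $s=1$.
\end{itemize}
Our first theorem removes the first two. It replaces the regulator and the discriminant by two covolumes $v^\times(X)$ and $v^+(X)$, defined in Section~\ref{S:inv1}.

\begin{theorem}[Class number formula at $s=1$]\label{T:one}
Let $X$ be a separated finite-type $\Z$-scheme of dimension at most $1$, with $m$ irreducible components of dimension $1$. Then
\begin{equation}\label{E:one}
\lim_{s\to1}(s-1)^m\zeta_X(s)=\frac{\#(\Pic X)_{\tors}\cdot v^\times(X)}{\#H^1(X,\OO_X)\cdot v^+(X)\cdot\prod_{i\in I_0}\log q_i},
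\end{equation}
where $I_0$ indexes the components that are complete curves over finite fields, and $q_i$ is the size of the constant field of the corresponding function field.
\end{theorem}

The right side compares the cohomology of $\OO_X^\times$ with that of $\OO_X$. At $s=n\ge2$ their roles are played by motivic cohomology and by derived de Rham cohomology modulo the $n$th step of the Hodge filtration, taken over the sphere spectrum. If $X$ is not a local complete intersection, these can be nonzero in infinitely many negative degrees, so the usual Euler characteristics need not exist. In Section~\ref{S:invn} we truncate both theories in a canonical way and obtain a ratio of volumes $\chi_n(X)$.

\begin{theorem}[Class number formula at $s=n$]\label{T:n}
Let $X$ be a proper $\Z$-scheme of dimension at most $1$, and let $n\ge2$. Then $\chi_n(X)$ is well defined, and
\begin{equation}\label{E:n}
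\zeta_X(n)=2^{(-1)^{n-1}\lceil n/2\rceil r_1}\;\chi_n(X)\prod_F\lambda_n(F).
\end{equation}
Here $r_1=\#X(\R)$, the field $F$ runs over the residue fields of the points of $X_\Q$, and $\lambda_n(F)$ depends only on $n$ and $F$. If $F$ is abelian over $\Q$, then $\lambda_n(F)=1$.
\end{theorem}

For complete intersections the de Rham side can be evaluated, and the discriminant of \eqref{E:JP} reappears. The following covers monogenic orders and the group rings of all finite abelian groups. The regulator $R_n(\sO)$ is defined in Section~\ref{S:lci}.

\begin{corollary}\label{C:lci}
Let $\sO$ be an order of rank $d$ in a product of abelian number fields. If $\sO$ is a local complete intersection, then for all $n\ge2$,
\[
\zeta_{\sO}(n)=\frac{2^{(-1)^{n-1}\lceil n/2\rceil r_1}\,R_n(\sO)}{(n-1)!^{\,d}\,\lvert\Disc\sO\rvert^{\,n-1/2}}\prod_{i\ge1}\bigl(\#H^i(\sO,\Z(n))_{\tors}\bigr)^{(-1)^i}.
\]
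\end{corollary}

\begin{remark}
The number $\lambda_n(F)$ is defined by \eqref{E:n} for $X=\Spec\sO_F$. The assertion $\lambda_n(F)=1$ is Lichtenbaum's conjecture, in the precise form given by Flach and B.~Morin \cite{FM,BMor}. We do not prove it for nonabelian $F$. Theorem~\ref{T:n} says that singularities and nilpotents cause no further error, at any prime.
\end{remark}

\begin{remark}
Properness in Theorem~\ref{T:n} is not a serious restriction. If $X$ is only separated, apply the theorem to a compactification and to its boundary, and divide.
\end{remark}

\begin{remark}
Flach and B.~Morin consider regular proper schemes only. For singular schemes of dimension $1$, the point $s=0$ was treated by A.~Morin \cite{AMor1} and the negative integers by Beshenov \cite{Bes}. The formula at $s=1$ in \cite{AMor2} concerns a different $L$-function when $X$ is singular. Over finite fields, Hyslop \cite{Hys} treats singular schemes through cdh descent, which does not see nilpotents.

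The idea of filtering a ring so that Frobenius raises the filtration is due to others. Angeltveit \cite{Ang} and Antieau, Krause and Nikolaus \cite{AKN,AKN2} used it to compute Euler characteristics for rings such as $\Z/p^k$. Flach, Krause and Morin \cite{FKM} used it to compare syntomic with de Rham cohomology, and this is the work closest to our local argument. What we need in addition is that the comparison holds in each cohomological degree separately (Proposition~\ref{P:index}). This is what allows arbitrary singularities.
\end{remark}

\subsection{Outline of the article}
Section~\ref{S:inv1} defines the terms in \eqref{E:one}, and Section~\ref{S:proof1} proves Theorem~\ref{T:one}. The later sections are independent of these two. Section~\ref{S:invn} defines $\chi_n(X)$. Sections~\ref{S:weights} and~\ref{S:frob} contain the local comparison, and Section~\ref{S:proofn} deduces Theorem~\ref{T:n}. Section~\ref{S:lci} proves Corollary~\ref{C:lci}. Section~\ref{S:fat} shows that the naive truncation, which simply discards the low degrees, gives a false formula.

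Throughout, $\Xt$ is the normalization of $X_{\red}$.

\section{Invariants at $s=1$}\label{S:inv1}

Let $X$ be as in Theorem~\ref{T:one}. Let $Y_1,\dots,Y_m$ be the $1$-dimensional components of $\Xt$. Let $F_i$ be the function field of $Y_i$, and let $S_i$ be the set of places of $F_i$ that are not points of $Y_i$. Then $I_0=\{i:S_i=\emptyset\}$. Let $I_1$ be its complement.

\subsection{The boundary ring}
By Nagata's theorem, $X$ is a schematically dense open subscheme of a proper $\Z$-scheme $\overline X$. The set $\overline X-X$ is finite. For $x$ in this set, let $K_x$ be the total ring of fractions of $\widehat\OO_{\overline X,x}$. Define the \defi{boundary ring}
\[
K_\partial\colonequals\bigl(\OO(X_\Q)\otimes_\Q\R\bigr)\times\prod_{x\in\overline X-X}K_x.
\]
It is a locally compact ring, with a flat morphism $\Spec K_\partial\to X$. Its reduced quotient is $\prod_i\prod_{v\in S_i}F_{i,v}$. It does not depend on $\overline X$: two choices are dominated by a third through finite morphisms, and such a morphism replaces $K_x$ by the isomorphic ring $\prod_{x'\mapsto x}K_{x'}$.

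Choose a Haar measure $da$ on $K_\partial$. Give $K_\partial^\times$ the Haar measure $da/|a|$, where $|a|$ is the factor by which $a$ scales $da$. For $a\in K_\partial^\times$, put $\ell_i(a)\colonequals\sum_{v\in S_i}\log|a_v|_v$, where $a_v$ is the image of $a$ in $F_{i,v}$.

\subsection{The two covolumes}
We will see that $\OO(X)\to K_\partial$ has finite kernel and discrete cocompact image. Define
\begin{align*}
v^+(X)&\colonequals\frac{\vol(K_\partial/\OO(X))}{\#\ker(\OO(X)\to K_\partial)},\\
v^\times(X)&\colonequals\lim_{T\to\infty}\frac{\vol\{a\in K_\partial^\times/\OO(X)^\times:0\le\ell_i(a)\le T\text{ for all }i\in I_1\}}{T^{\#I_1}\cdot\#\ker(\OO(X)^\times\to K_\partial^\times)}.
\end{align*}
Their ratio does not depend on $da$.

Suppose that $X=\Spec\sO$ is reduced of pure dimension $1$, and use the additive measures of \cite[\S2]{JP}. Then $v^+(X)=\lvert\Disc\sO\rvert^{1/2}$. Under $\log|\;|_v$, the measure $da/|a|_v$ has mean density $2$, $2\pi$ or $(1-q_v^{-1})/\log q_v$ on $\R$, according as $v$ is real, complex or finite. So $v^\times(X)$ is $R(\sO)/w(\sO)$ times the product of these densities, and \eqref{E:one} becomes \eqref{E:JP}.

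For the ring $\F_2[t,\epsilon]/(\epsilon^2)$ of \cite[Remark~1.3]{JP}, give $\F_2[[1/t]][\epsilon]$ volume $1$. Then $v^+=1/4$ and $v^\times=1/(4\log2)$, whose ratio is the residue $1/\log2$.

\section{Relating the invariants of $X$ and $\Xt$ at $s=1$}\label{S:proof1}

For a coherent sheaf $\mathscr G$ on $X$, let $\mathscr G_\partial$ be the $K_\partial$-module obtained by pullback, with its natural topology. The functor $\mathscr G\mapsto\mathscr G_\partial$ is exact. For $\mathscr G=\OO_X^\times$, put $\mathscr G_\partial=K_\partial^\times$. In both cases, let $H^*_c(\mathscr G)$ be the cohomology of the fiber of $R\Gamma(X,\mathscr G)\to\mathscr G_\partial$, using the Zariski topology. It lies in degrees $0$ and $1$, and there is an exact sequence
\begin{equation}\label{E:Hc}
0\To H^0_c(\mathscr G)\To\mathscr G(X)\To\mathscr G_\partial\To H^1_c(\mathscr G)\To H^1(X,\mathscr G)\To0.
\end{equation}

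\begin{lemma}\label{L:coherent}
If $\mathscr G$ is coherent, then $\mathscr G(X)\to\mathscr G_\partial$ has finite kernel and discrete cocompact image, and $H^1(X,\mathscr G)$ is finite.
\end{lemma}

\begin{proof}
The assertion is preserved by extensions, and by passing to or from a subsheaf of finite colength. It holds for sheaves with finite support. Every coherent sheaf is an iterated extension of ideal sheaves on integral closed subschemes \cite[Tag~01YF]{Stacks}. We are thus reduced to the pushforward of $\OO_{Y_i}$. If $Y_i$ is complete, its cohomology is finite. Otherwise $Y_i$ is affine, and its ring of $S_i$-integers is a lattice in $\prod_{v\in S_i}F_{i,v}$.
\end{proof}

It follows that $\OO(X)^\times\to K_\partial^\times$ also has finite kernel and discrete image. In all cases, then, $H^1_c(\mathscr G)$ is a locally compact group that is locally isomorphic to $\mathscr G_\partial$, and it inherits a Haar measure. For coherent $\mathscr G$ it is compact, and we put
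\[
\mu(\mathscr G)\colonequals\vol(H^1_c(\mathscr G))/\#H^0_c(\mathscr G).
\]
The group $H^1_c(\OO_{Y_i}^\times)$ is the id\`ele class group of $F_i$ modulo the local units at the points of $Y_i$. So the logarithms of the id\`ele norms give a homomorphism
\[
\deg\colon H^1_c(\OO_X^\times)\To\R^m
\]
extending $(\ell_i)$. The next proposition shows that it pushes the Haar measure forward to a Haar measure on a closed cocompact subgroup. Define $\mu(\OO_X^\times)$ as the mean density of that measure on $\R^m$, divided by $\#H^0_c(\OO_X^\times)$.

\begin{proposition}\label{P:tamagawa}
The map $\deg$ is proper. Its image is the product of a copy of $\R$ for each number field $F_i$ and of $\Z\log q_i$ for each function field $F_i$ with $q_i$ constants. Moreover,
\[
\lim_{s\to1}(s-1)^m\zeta_X(s)=\mu(\OO_X^\times)/\mu(\OO_X).
\]
\end{proposition}

\begin{proof}
\emph{Case 1: $X$ is regular.}
We may assume that $X$ is connected. The claims about $\deg$ are then classical. For $\Spec\F_q$, both sides of the formula are $q/(q-1)$. For a ring of $S$-integers, the formula is \cite[Theorem~2.6]{JP}. For a complete curve of genus $g$ and class number $h$ over $\F_q$, we have $\mu(\OO_X)=q^{g-1}$ and $\mu(\OO_X^\times)=h/((q-1)\log q)$, so the formula is F.~K.~Schmidt's.

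\emph{Case 2: $X$ is reduced.}
We follow \cite[\S6]{JP}. The schemes $X$ and $\Xt$ have the same boundary ring. Let $\pi\colon\Xt\to X$ be the normalization map, and let $\mathscr G$ be $\OO$ or $\OO^\times$. Since $\pi$ is finite and semilocal rings have trivial Picard group, $R^1\pi_*\mathscr G_{\Xt}=0$. The quotient $C_{\mathscr G}\colonequals\pi_*\mathscr G_{\Xt}/\mathscr G_X$ is a finite skyscraper sheaf, and
\[
0\to H^0_c(\mathscr G_X)\to H^0_c(\mathscr G_{\Xt})\to C_{\mathscr G}\to H^1_c(\mathscr G_X)\to H^1_c(\mathscr G_{\Xt})\to0
\]
is exact. This gives the claims about $\deg$, and also $\mu(\mathscr G_X)=\#C_{\mathscr G}\cdot\mu(\mathscr G_{\Xt})$. The units of $\widehat\OO_{X,x}$ make up a fraction $1-q_x^{-1}$ of it, and the corresponding fraction for its normalization is $\prod_{y\mapsto x}(1-q_y^{-1})$. Hence
\[
\frac{\#C_{\OO^\times}}{\#C_{\OO}}=\prod_x\frac{\prod_{y\mapsto x}(1-q_y^{-1})}{1-q_x^{-1}}=\lim_{s\to1}\frac{\zeta_X(s)}{\zeta_{\Xt}(s)}.
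\]

\emph{Case 3: $X$ is arbitrary.}
By induction on the order of nilpotence, we may assume the result for a closed subscheme $X'$ defined by an ideal $\mathscr I$ with $\mathscr I^2=0$. For $\mathscr G=\OO$, and also for $\mathscr G=\OO^\times$ through $b\mapsto1+b$, we have an exact sequence
\[
0\To\mathscr I\To\mathscr G_X\To\mathscr G_{X'}\To0.
\]
Choose the Haar measures on $\mathscr I_\partial$, $K_\partial$ and $K_\partial'=K_\partial/\mathscr I_\partial$ compatibly. Then the measures on $1+\mathscr I_\partial$, $K_\partial^\times$ and $(K_\partial')^\times$ are compatible too. Indeed, the fiber through $a$ is $a+\mathscr I_\partial=a(1+\mathscr I_\partial)$, and $|a|$ is the product of the factors by which $a$ scales $\mathscr I_\partial$ and $K_\partial'$.

In the long exact sequence for $H^*_c$, the groups $H^0_c$ are finite and $H^1_c(\mathscr I)$ is compact. So $H^1_c(\mathscr G_X)\to H^1_c(\mathscr G_{X'})$ is proper and surjective, and $\mu(\mathscr G_X)=\mu(\mathscr I)\,\mu(\mathscr G_{X'})$. The factor $\mu(\mathscr I)$ cancels in the ratio, and $\zeta_X=\zeta_{X'}$.
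\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
By \eqref{E:Hc}, $\mu(\OO_X)=\#H^1(X,\OO_X)\,v^+(X)$. Let $\Pic^0X$ consist of the line bundles having degree $0$ on $Y_i$ for all $i\in I_0$. Its preimage $U$ in $H^1_c(\OO_X^\times)$ is the kernel of the coordinates of $\deg$ indexed by $I_0$, and these have image $\prod_{i\in I_0}\Z\log q_i$. The image of $K_\partial^\times$ is an open subgroup of $U$ with quotient $\Pic^0X$, and $\deg$ maps it onto a cocompact subgroup of $\R^{I_1}$. Since $\deg$ is proper, $\Pic^0X$ is finite, and hence equal to $(\Pic X)_{\tors}$. Therefore
\[
\mu(\OO_X^\times)=\#(\Pic X)_{\tors}\cdot v^\times(X)\Big/\prod_{i\in I_0}\log q_i.
\]
Now apply Proposition~\ref{P:tamagawa}.
\end{proof}

\section{Invariants at $s=n$}\label{S:invn}

From now on, $n\ge2$, and $X$ is proper over $\Z$ of dimension at most $1$.

\subsection{The cohomology theories}
For a ring $A$, let $\LL^a(A)$ be the $a$th derived exterior power of the cotangent complex $L_{A/\Z}$. Let $\dR^j(A)$ be the $j$th step of the Hodge filtration on the Hodge-completed derived de Rham complex. For a prime $p$, let $N^j(A)=N^j_p(A)$ be the $j$th step of the Nygaard filtration on the Nygaard-completed absolute prismatic cohomology of the $p$-completion of $A$, with the $n$th Breuil--Kisin twist \cite{BMS,BL}. Write $N^{[j,j')}$ for the cofiber of $N^{j'}\to N^j$, and similarly for $\dR$. These functors extend to schemes by Zariski descent. Reductions modulo $p^k$ are derived.

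We use the following four facts.
\begin{enumerate}[(a)]
\item The complex $N^{[j,j+1)}$ has a natural finite filtration whose graded pieces are the $p$-completions of
\[
\LL^j[-j]\qquad\text{and}\qquad\LL^a\otimes^L\Z/(j-a)\,[-a-1]\quad(0\le a<j).
\]
There is a natural filtered map $N^\bullet\to(\dR^\bullet)^\wedge_p$, which on graded pieces is the projection to $\LL^j[-j]$. See \cite[\S5.5]{BL} and \cite[Theorem~1.2]{BMor}.

\item Syntomic cohomology $\Z_p(n)$ is the fiber of $c-\varphi\colon N^n\to N^0$, where $c$ is the canonical map and $\varphi$ is the divided Frobenius. On rings it vanishes in degrees above $n+1$. The map $\varphi$ is the limit of compatible natural maps
\[
N^{[n,j)}/p^k\To N^{[0,j)}/p^k,
\]
defined for $j$ large in terms of $n$ and $k$. See \cite[Lemma~7.22]{BMS} and \cite[\S5]{AMMN}.

(For the last assertion, consider first a $p$-torsion-free quasiregular semiperfectoid ring. There $\varphi(N^j)\subseteq I^{j-n}N^0$, where the Hodge--Tate ideal $I$ lies in Nygaard filtration $p$ modulo $p$. So $\varphi(N^j)\subseteq p^kN^0+N^{j+1}$ for large $j$. Thus $\varphi$ passes to the displayed quotients, and $\Z_p(n)/p^k$ is the fiber of $c-\varphi$ on them. Descent and left Kan extension give the same for all rings.)

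\item Let $\Pi$ be a commutative monoid on which $\pi\mapsto\pi^p$ is bijective. On $\Z[\Pi]$-algebras, $N^\bullet$ is naturally a filtered $\Z[\Pi]$-module. This induces the usual module structure on the pieces in (a), and $\varphi$ is semilinear for $\pi\mapsto\pi^p$. The structure comes from Teichm\"uller lifts; compare \cite[\S11.2]{BMS}. Since $L_{\Z[\Pi]/\Z}/p=0$, it follows from (a) that for $j'<\infty$,
\[
N^{[j,j')}(A[\Pi])/p^k\simeq\bigl(N^{[j,j')}(A)/p^k\bigr)\otimes\Z[\Pi].
\]

\item Let $\Z(n)$ be the motivic complex of Bouis, which extends that of Elmanto and Morrow \cite{EM}. There is a natural map
\[
\Z(n)\To\dR^n\times_{\prod_p(\dR^n)^\wedge_p}\prod_p\Z_p(n)
\]
whose fiber is a cdh sheaf \cite[Definitions~1.2 and~1.3]{Bou}. On smooth schemes over a Dedekind domain or a field, $\Z(n)$ agrees with Bloch's cycle complex \cite[Theorem~6.1]{BK}.
\end{enumerate}

The additive counterpart of $\Z(n)$ is
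\[
D\colonequals\dR^{[0,n)}\times_{\prod_p(\dR^{[0,n)})^\wedge_p}\prod_pN_p^{[0,n)}.
\]
This is B.~Morin's derived de Rham complex over the sphere spectrum \cite{BMor}. By (a), the groups $H^i(X,D)$ are finitely generated and vanish for large $i$. Also $D(X)\otimes\Q=\dR^{[0,n)}(X_\Q)$ and $D(X)\otimes\Z_p=N_p^{[0,n)}(X)$.

\subsection{The multiplicative and additive groups}
For $i\ge1$, put
\[
G_\times^i\colonequals H^i(X,\Z(n)),\qquad G_+^i\colonequals H^{i-1}(X,D).
\]
Both $H^0(X,\Z(n))$ and $H^{-1}(X,D)$ map to $\prod_pH^0(X,N_p^n)$, the second by the connecting homomorphism. Define $G_\times^0$ and $G_+^0$ to be their \emph{images}. This is the truncation mentioned in the introduction. Note that the groups $G^i_+$ do not involve Frobenius.

\subsection{The regulator maps}
Let $V^i\colonequals H^i(X_\Q,\dR^n)$. It vanishes when $X_\Q$ is reduced. The group $H^i(X,\Z(n))$ maps to $V^i$ by (d), and $H^{i-1}(X,D)$ maps to $V^i$ by the connecting homomorphism.

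Let $E$ be the product of the residue fields of $X_\Q$. Thus $E_\R$ is the subspace of $\C^{X(\C)}$ fixed by complex conjugation. Let $B$ be the fixed subgroup of $(2\pi\sqrt{-1})^n\Z^{X(\C)}$. By Borel's theorem, the Beilinson regulator gives an isomorphism $H^1(\Xt,\Z(n))_\R\to E_\R/B_\R$. Choose a linear lift of it to $E_\R$.

Put $W^1\colonequals V^1_\R\times E_\R$, and $W^i\colonequals V^i_\R$ for $i\ne1$. Map $G_+^1$ to $E_\R$ through $D\to\OO_X$. Replace $G^1_\times$ by $G^1_\times\oplus B$, and map it to $E_\R$ through the lifted regulator and the inclusion of $B$. We now have maps from $G^i_\times$ and $G^i_+$ to $W^i$.

\subsection{The volume ratio}
Let $G$ be a finitely generated abelian group, with an isomorphism $G_\R\to W$ to a vector space carrying a Haar measure. Write $\vol(W/G)$ for the covolume of the image of $G$, divided by $\#G_{\tors}$. Define
\begin{equation}\label{E:chi}
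\chi_n(X)\colonequals\prod_{i\ge0}\left(\frac{\vol(W^i/G^i_\times)}{\vol(W^i/G^i_+)}\right)^{(-1)^{i-1}}.
\end{equation}
Section~\ref{S:proofn} shows that each factor is defined and that almost all equal $1$. The factors depend neither on the measures nor on the lift of the regulator. If $X_\Q$ is empty, then $\chi_n(X)=\prod_{i\ge0}(\#G^i_\times/\#G^i_+)^{(-1)^i}$.

\section{The weight filtration}\label{S:weights}

Let $Z$ be the finite set of singular points of $X_{\red}$, and let $\Zt$ be its preimage in $\Xt$, both with the reduced structure. For a contravariant functor $T$ from schemes to complexes, put
\[
T(\square)\colonequals\fib\bigl(T(X)\To T(\Xt)\times_{T(\Zt)}T(Z)\bigr).
\]
Let $T(\Xi_1)\colonequals\fib(T(X)\to T(X_{\red}))$, and let $T(\Xi_2)$ be $T(\square)$ for the scheme $X_{\red}$. There is a fiber sequence
\begin{equation}\label{E:triangle}
T(\Xi_1)\To T(\square)\To T(\Xi_2).
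\end{equation}

We filter the structure sheaves in these two diagrams of schemes. In $\Xi_1$, filter $\OO_X$ by the powers of its nilradical. In $\Xi_2$, filter $\OO_{\Xt}$ by the powers of the ideal $J$ of $\Zt$, and give $\OO_{X_{\red}}$ the induced filtration. All the other structure sheaves get the trivial filtration, with $\Fil^1=0$. Below, $\Xi$ is either $\Xi_1$ or $\Xi_2$.

A filtered ring $A$ has a Rees algebra $R=\bigoplus_{w\in\Z}(\Fil^wA)\,t^{-w}$, in which $t$ has weight $-1$. Let $\Fil^w\LL^a(A)$ be the weight $w$ part of $\bigwedge^aL_{R/\Z[t]}$, and define $\Fil^w\dR^{[j,j')}(A)$ in the same way for $j'<\infty$. These can be computed by resolving $R$ by graded polynomial $\Z[t]$-algebras with generators of weight $\ge0$. This shows that $\Fil^0\LL^a(A)=\LL^a(A)$ and $\gr^0\LL^a(A)=\LL^a(A/\Fil^1A)$. Applying $\gr^0$ to $\Xi$ gives a diagram with zero total fiber, so
\begin{equation}\label{E:Fil1}
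\Fil^1\LL^a(\Xi)=\LL^a(\Xi).
\end{equation}

\begin{lemma}\label{L:bounded}
Fix $a$ and $i$. For $w\ge1$, the group $H^i(\Fil^w\LL^a(\Xi))$ is finitely generated, and it vanishes for large $w$. For $\Xi=\Xi_2$ it is finite, of order divisible only by the residue characteristics of $Z$.
\end{lemma}

\begin{proof}
Trivially filtered rings contribute nothing in positive weight. Since $X$ is proper of dimension at most $1$, it suffices to show that each cohomology sheaf on $X$ is coherent, vanishes for large $w$, and in the case of $\Xi_2$ is supported on $Z$. We may work on an affine open subset.

For $\Xi_1$, the ring $R$ is finitely generated and its weights are bounded above. The cohomology modules of $\bigwedge^aL_{R/\Z[t]}$ are finitely generated graded $R$-modules, so the claim follows.

For $\Xi_2$, let $A\subseteq\widetilde A$ be the two coordinate rings, with Rees algebras $R\subseteq\widetilde R$. Choose $e\ge1$ with $J^e\subseteq A$. Then $\widetilde R$, and hence $R$, is finite over the finitely generated ring $R'=A[t,J^et^{-e}]$. So each cohomology module of
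\[
\fib\bigl(\textstyle\bigwedge^aL_{R/\Z[t]}\To\bigwedge^aL_{\widetilde R/\Z[t]}\bigr)
\]
is finitely generated over $R'$. Since $R$ and $\widetilde R$ agree in weights $\ge e$, we have $R[1/f]=\widetilde R[1/f]$ for each $f\in J^et^{-e}$. Thus a power of each such $f$ kills the module, and its weights are bounded above. Away from $Z$ we have $R=\widetilde R$.
\end{proof}

The next lemma is the usual Poincar\'e lemma for a grading. A tower of groups is \defi{pro-zero} if each term receives the zero map from some later term.

\begin{lemma}\label{L:poincare}
For each $i$ and $w\ge1$, the tower $\{H^i(\Fil^w\dR^{[0,j)}(\Xi))\otimes\Q\}_j$ is pro-zero. So is the tower $\{H^i(\dR^{[0,j)}(\square))\otimes\Q\}_j$.
\end{lemma}

\begin{proof}
The complex $\gr^w\dR^{[0,j)}$ is the weight $w$ part of $\dR^{[0,j)}$ of the associated graded ring. Contraction with the Euler vector field is a natural null-homotopy of $w$ times the transition map $\gr^w\dR^{[0,j+1)}\to\gr^w\dR^{[0,j)}$. Hence $R\varprojlim_j(\gr^w\dR^{[0,j)}(\Xi)\otimes\Q)=0$ for $w\ge1$.

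By Lemma~\ref{L:bounded}, the filtration on $\dR^{[0,j)}(\Xi)\otimes\Q$ is complete. Exchanging limits gives $R\varprojlim_j(\Fil^w\dR^{[0,j)}(\Xi)\otimes\Q)=0$. A tower of finite-dimensional vector spaces with zero limit is pro-zero. The last assertion follows from \eqref{E:triangle} and \eqref{E:Fil1}.
\end{proof}

Since $\dR^n$ vanishes on $\Xt_\Q$, $Z_\Q$ and $\Zt_\Q$, the lemma gives an isomorphism
\begin{equation}\label{E:V}
H^{i-1}(\square,D)\otimes\Q\stackrel{\sim}\To V^i.
\end{equation}
It also shows that the tower $\{H^i(\dR^{[n,j)}(\square))\otimes\Q\}_j$ is pro-isomorphic to $V^i$.

We now transfer the filtration to prismatic cohomology. A more general theory is in \cite{AKN2}; we need only cohomology groups, and give the construction. Fix $p$. Replace each Rees algebra $R$ by $R_\infty=R\otimes_{\Z[t]}\Z[t^{1/p^\infty}]$, which is graded by $\Gamma=\Z[1/p]$. This gives a diagram of schemes $\Xi_\infty$.

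By (c), the coaction $R_\infty\to R_\infty[\Gamma]$ makes $H^i(N^{[j,j')}(\Xi_\infty)/p^k)$ a $\Z[\Gamma]$-comodule, that is, a $\Gamma$-graded group. The map $\varphi$ multiplies weights by $p$, and multiplication by $t$ lowers them by $1$. For an integer $w$, the weight $w$ part of $\LL^a(\Xi_\infty)/p^k$ is $\Fil^w\LL^a(\Xi)/p^k$, because $\Z[t^{1/p^\infty}]$ is free over $\Z[t]$ on the $t^\alpha$ with $0\le\alpha<1$, and its cotangent complex over $\Z$ vanishes modulo $p$. The same holds for $\dR^{[j,j')}$.

For integers $w\ge1$, define
\[
H^i(\Fil^w\Xi;j,j')\colonequals\varprojlim_k\bigl(\text{weight $w$ part of }H^i(N^{[j,j')}(\Xi_\infty)/p^k)\bigr).
\]
By (a) and Lemma~\ref{L:bounded}, this is a limit of finite groups and a finitely generated $\Z_p$-module. For $M\in\{\square,\Xi_1,\Xi_2\}$, put $H^i(M;j,j')\colonequals H^i(N^{[j,j')}(M))$. For $j'=\infty$, take the limit over $j'$. All these groups are compact, and they fit into the usual long exact sequences.

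Setting $t^\alpha=1$ gives maps $H^i(\Fil^w\Xi;j,j')\to H^i(\Xi;j,j')$, compatible with $c$, $\varphi$ and multiplication by $t$. Thus their images decrease with $w$. By (a) and \eqref{E:Fil1}, the map is an isomorphism for $w=1$.

\section{Frobenius does not change volumes}\label{S:frob}

Fix $p$ and $i$. For $M\in\{\square,\Xi,\Fil^w\Xi\}$, put
\[
P(M)\colonequals H^i(M;n,\infty),\quad Q(M)\colonequals H^i(M;0,\infty),\quad V_p(M)\colonequals\varprojlim_jH^i(M;n,j)[1/p].
\]
By (a) and Lemma~\ref{L:poincare}, the tower $\{H^*(M;0,j)[1/p]\}_j$ is pro-zero in each degree. Hence the connecting map identifies $V_p(M)$ with $H^{i-1}(M;0,n)[1/p]$. In particular, $V_p(\square)=V^i\otimes\Q_p$.

The natural map $\rho\colon P(M)\to V_p(M)$ is continuous, since $V_p(M)$ injects into one term of the limit defining it. By (b), the maps $\varphi\colon P(M)\to Q(M)$ for $M\in\{\square,\Xi\}$ and $\varphi\colon P(\Fil^w\Xi)\to Q(\Fil^{pw}\Xi)$ are continuous as well.

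\begin{lemma}\label{L:theta}
The map $\theta=(c,\rho)\colon P(M)\to Q(M)\times V_p(M)$ has finite kernel and open image.
\end{lemma}

\begin{proof}
Consider the exact sequence
\begin{multline}\label{E:les}
H^{i-1}(M;0,\infty)\To H^{i-1}(M;0,n)\To P(M)\\
\stackrel{c}\To Q(M)\To H^i(M;0,n).
\end{multline}
The first and last maps have finite image, by the pro-zero property. So $\coker c$ is finite, and $\ker c$ is the quotient of $H^{i-1}(M;0,n)$ by a finite group. Thus $\rho$ maps $\ker c$ onto a lattice in $V_p(M)$, with finite kernel.
\end{proof}

We will work in the quotient of the abelian category of compact $\Z_p$-modules by the finite ones. Concretely, its morphisms are \defi{germs} at $0$ of continuous homomorphisms defined on open subgroups. An automorphism in this category scales Haar measure by a constant, and the constants are multiplicative in short exact sequences.

Call a germ endomorphism $u$ of $P$ \defi{negligible} if $1-u$ is a measure-preserving automorphism of every $u$-stable subobject of $P$. By multiplicativity, this property passes to subobjects, quotients and extensions.

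\begin{lemma}\label{L:negligible}
A nilpotent germ is negligible. So is the germ of a continuous endomorphism $u$ of $P$ such that $u^k\to0$ uniformly.
\end{lemma}

\begin{proof}
For the first claim, filter by the kernels of the powers of $u$. For the second, a stable subobject is given by a closed subgroup $H$ such that $H\cap u^{-1}H$ is open in $H$. For any open subgroup $U_0$ of $P$, the subgroup $\bigcap_{k\ge0}u^{-k}U_0$ is open and $u$-stable. So there is a $u$-stable open subgroup $U$ with $U\cap H\subseteq u^{-1}H$. Then $u$ preserves $U\cap H$, and $\sum u^k$ inverts $1-u$ on it. An automorphism of a compact group preserves its Haar measure.
\end{proof}

By Lemma~\ref{L:theta}, $\theta$ is invertible as a germ. For $M\in\{\square,\Xi\}$, define a germ endomorphism of $P(M)$ by $u\colonequals\theta^{-1}\circ(\varphi,0)$. Then
\begin{equation}\label{E:factor}
(c-\varphi,\rho)=\theta\circ(1-u).
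\end{equation}

\begin{lemma}\label{L:u}
The germ $u$ on $P(\square)$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{E:triangle}, it suffices to treat $P=P(\Xi)$. Let $\Fil^wP\subseteq P$ and $\Fil^wQ\subseteq Q(\Xi)$ be the images of $P(\Fil^w\Xi)$ and $Q(\Fil^w\Xi)$. Then $\Fil^1P=P$. By Lemma~\ref{L:bounded}, for each $j$ the group $\Fil^wP$ maps to zero in $H^i(\Xi;n,j)$ when $w$ is large. So every open subgroup of $P$ contains some $\Fil^wP$.

We have $\varphi(\Fil^wP)\subseteq\Fil^{pw}Q$. Applying Lemma~\ref{L:theta} to $\Fil^{pw}\Xi$ shows that the germ $u$ carries $\Fil^wP$ into $\Fil^{pw}P$. Hence $u$ is nilpotent on $P/\Fil^wP$, for every $w$.

For all large $w$, Lemma~\ref{L:bounded} gives
\begin{equation}\label{E:vanish}
H^{i-1}(\Fil^w\Xi;0,n)=H^i(\Fil^w\Xi;0,n)=0.
\end{equation}
Then $c\colon\Fil^wP\to\Fil^wQ$ is surjective, and $\rho(\Fil^wP)=0$. For large $w$, the group $\Fil^wP$ also meets the finite group $\ker\theta$ trivially, so $c\colon\Fil^wP\to\Fil^wQ$ is bijective. On such a $\Fil^wP$, the germ $u$ is represented by the endomorphism $c^{-1}\varphi$, whose $k$th power has image in $\Fil^{p^kw}P$. By Lemma~\ref{L:negligible}, $u$ is negligible on both $\Fil^wP$ and $P/\Fil^wP$.
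\end{proof}

Now take $M=\square$, and fix a Haar measure on $V_p=V_p(\square)$. If $G\to V_p$ has finite kernel and its image is a lattice, let $\vol(V_p/G)$ be the reciprocal of the product of the order of the kernel and the measure of the image.

\begin{proposition}\label{P:index}
Let $f$ be $c$ or $c-\varphi$, viewed as a map $P(\square)\to Q(\square)$.
\begin{enumerate}[\upshape(i)]
\item The group $\coker f$ is finite, and $\rho$ maps $\ker f$ onto a lattice in $V_p$ with finite kernel.
\item The number $\iota(f)\colonequals\#\coker f\cdot\vol(V_p/\ker f)$ is the same for the two choices of $f$.
\item For fixed $i$ and all but finitely many $p$, the map $f$ is surjective, and $\rho$ maps $\ker f$ isomorphically onto the image of $H^{i-1}(\square,D)\otimes\Z_p$ in $V_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:factor} and Lemmas~\ref{L:theta} and~\ref{L:u}, the map $(f,\rho)$ has finite kernel and open image. This gives (i). Give $P$ and $Q$ total measure $1$. The image of $(f,\rho)$ then has measure equal to that of $\rho(\ker f)$ divided by $\#\coker f$. So near $0$, the map $(f,\rho)$ scales measure by $1/\iota(f)$. Since $1-u$ preserves measure, (ii) follows.

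For (iii), take $p$ so large that the following hold: $Z$ has no point of characteristic $p$; the groups $H^{i-1}(\square,D)$ and $H^i(\square,D)$ have no $p$-torsion; and \eqref{E:vanish} holds for $\Xi_1$ and all $w\ge p$. The last is possible because the bounds in Lemma~\ref{L:bounded} do not depend on $p$. We may then identify $\square$ with $\Xi_1$ at $p$.

The two finite images in \eqref{E:les} now vanish. This proves (iii) for $f=c$, and shows that $\theta$ is injective. As in the proof of Lemma~\ref{L:u}, $c\colon\Fil^wP\to\Fil^wQ$ is bijective and $\rho(\Fil^wP)=0$ for $w\ge p$. Since $\varphi(P)\subseteq\Fil^pQ$, the germ $u$ is represented by a map $P\to\Fil^pP$ whose powers tend to $0$. So \eqref{E:factor} holds on all of $P$, with $1-u$ an automorphism of $P$. This proves (iii) for $f=c-\varphi$.
\end{proof}

\section{Relating the invariants of $X$ and $\Xt$ at $s=n$}\label{S:proofn}

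\subsection{The relative groups}

\begin{lemma}\label{L:fg}
The group $H^i(\square,\Z(n))$ is finitely generated, and vanishes for large $i$. The natural maps give isomorphisms
\[
H^i(\square,\Z(n))\otimes\Q\simeq V^i,\qquad H^i(\square,\Z(n))\otimes\Z_p\simeq H^i(\square,\Z_p(n)).
\]
\end{lemma}

\begin{proof}
A cdh sheaf is insensitive to nilpotents and sends abstract blow-up squares to cartesian squares, so it vanishes on $\square$. Thus the map in (d) is an equivalence on $\square$.

For finite $j$, the complex $\dR^{[n,j)}(\square)$ has finitely generated cohomology. It is therefore the fiber product of its tensor products with $\Q$ and with $\widehat\Z$, over its tensor product with the finite ad\`eles $\Adeles_f$. Pass to the limit over $j$, using the pro-isomorphism stated after \eqref{E:V}, and combine the result with (d). We get a long exact sequence
\[
\cdots\To H^i(\square,\Z(n))\To V^i\times\prod_pH^i(\square,\Z_p(n))\To V^i\otimes\Adeles_f\To\cdots.
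\]
By (b), $H^i(\square,\Z_p(n))$ is an extension of the kernel of $c-\varphi$ in degree $i$ by its cokernel in degree $i-1$, and it maps to $V^i\otimes\Q_p$ through $\rho$. By Proposition~\ref{P:index}(i) and (iii), the product over $p$ maps onto a compact open subgroup of $V^i\otimes\Adeles_f$, with finite kernel.

The right-hand arrow is therefore surjective in every degree. Its kernel $H^i(\square,\Z(n))$ is an extension of the corresponding lattice in $V^i$ by that finite kernel. This gives the finite generation and the two isomorphisms. The vanishing follows from (b).
\end{proof}

Define $G^i_\times(\square)$, $G^i_+(\square)$ and $\chi_n(\square)$ as in Section~\ref{S:invn}, with $W^i=V^i_\R$ for all $i$ and with no $B$. The kernels of the two maps to $\prod_pH^0(\square,N^n_p)$ are finite, because an element of either kernel vanishes in $V^0\otimes\Q_p$. By Lemma~\ref{L:fg} and \eqref{E:V}, the number $\chi_n(\square)$ is defined and rational.

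\begin{proposition}\label{P:square}
We have $\chi_n(\square)=1$.
\end{proposition}

\begin{proof}
Choose a lattice in each $V^i$, and use it to normalize the measures on $V^i_\R$ and on $V^i_p\colonequals V^i\otimes\Q_p$. Fix $p$. Let $G^i$ be $G^i_\times(\square)\otimes\Z_p$ or $G^i_+(\square)\otimes\Z_p$. Correspondingly, let $f^i$ be $c-\varphi$ or $c$ in degree $i$. Then $G^0=\ker f^0$, and for $i\ge1$ there is an exact sequence
\[
0\To\coker f^{i-1}\To G^i\To\ker f^i\To0.
\]
Hence the $p$-part of the numerator, or of the denominator, in \eqref{E:chi} is
\[
\prod_{i\ge0}\vol(V_p^i/G^i)^{(-1)^{i-1}}=\prod_{i\ge0}\iota(f^i)^{(-1)^{i-1}}.
\]
By Proposition~\ref{P:index}(ii), the two products agree factor by factor.
\end{proof}

\subsection{Regular schemes}
Let $Y$ be regular, connected and proper, of dimension at most $1$. The groups $H^i(Y,\Z(n))$ are finitely generated, vanish for $i\le0$ and for large $i$, and are finite for $i\ne1$; see \cite[Chapter~VI]{Wei} and \cite[\S5.8]{FM}. The cotangent complex of $Y$ has Tor-amplitude in $[-1,0]$. So by (a), $D(Y)$ and $N^n(Y)$ lie in degrees $\ge0$. Thus $\chi_n(Y)$ is defined, and its factor in degree $0$ is $1$.

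The following is a case of Milne's formula \cite{Mil}.

\begin{lemma}\label{L:charp}
If $Y$ has positive characteristic, then $\chi_n(Y)=\zeta_Y(n)$.
\end{lemma}

\begin{proof}
The pieces $\LL^a\otimes^L\Z/(j-a)$ in (a) have multiplicative Euler characteristic $1$. Since $L_{\F_q/\Z}\simeq\F_q[1]$, the complex $\LL^j[-j]$ has a filtration with pieces $\Omega_Y^b[-b]$ for $0\le b\le j$.

If $Y=\Spec\F_q$, the additive groups therefore contribute $q^n$. The only motivic group is $H^1$, of order $q^n-1$.

If $Y$ is a curve of genus $g$ with constant field $\F_q$, the additive groups contribute $q^{n(1-g)-(n-1)(g-1)}$. Let $L$ be the numerator of the zeta function of $Y$, as a polynomial in $q^{-s}$. The motivic groups $H^1,H^2,H^3$ have orders $q^n-1$, $L(q^{n-1})$, $q^{n-1}-1$, and the others vanish \cite[VI.6]{Wei}. So $\chi_n(Y)=q^{(2n-1)(1-g)}\zeta_Y(1-n)$, which is $\zeta_Y(n)$ by the functional equation.
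\end{proof}

For $Y=\Spec\sO_F$, define $\lambda_n(F)$ by \eqref{E:n}. The equality $\lambda_n(F)=1$ is then the conjecture of \cite[\S1.2]{BMor} for $Y$, equivalently that of \cite{FM} with correction factor $(n-1)!^{-[F:\Q]}$. Indeed, the Weil-\'etale complex with compact support in that conjecture is the fiber of a map from $R\Gamma(Y,\Z(n))$ to an archimedean complex. The latter has cohomology $B$ in degree $0$, and $H^i(\mathrm{Gal}(\C/\R),(2\pi\sqrt{-1})^n\Z)^{r_1}$ in degrees $1\le i\le n$. These groups are $(\Z/2)^{r_1}$ for $i\equiv n\pmod2$ and zero otherwise, and they give the power of $2$ in \eqref{E:n}.

For abelian $F$, the conjecture is proved in \cite[\S5.8.3]{FM}, using the cases of the Tamagawa number conjecture due to Burns--Greither, Huber--Kings and Flach.

\subsection{Conclusion of the proof}
Let $T$ be $\Z(n)$ or $D[-1]$, and put $T'=T(\Xt)\times_{T(\Zt)}T(Z)$. Then $T'$ lies in degrees $\ge1$, and the analogous complex for $N^n$ lies in degrees $\ge0$. So $H^0(\square,T)=H^0(X,T)$, and $H^0(\square,N^n)$ injects into $H^0(X,N^n)$. Hence the groups $G^0_\times$ and $G^0_+$ are the same for $X$ as for $\square$.

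In positive degrees we have an exact sequence
\[
0\To H^1(\square,T)\To H^1(X,T)\To H^1(T')\To H^2(\square,T)\To\cdots.
\]
By Lemma~\ref{L:fg} and \eqref{E:V}, its terms are finitely generated and eventually zero, and the map to $V^i$ splits it rationally. The complex $T'$ differs from $T(\Xt)$ by finite groups. After adding $B$ in the motivic case and tensoring with $\R$, the sequence therefore breaks into the sequences $0\to V^i_\R\to W^i(X)\to W^i(\Xt)\to0$. Thus $\chi_n(X)$ is well defined. Multiplicativity of determinants and Proposition~\ref{P:square} give
\[
\chi_n(X)=\chi_n(\square)\,\frac{\chi_n(\Xt)\,\chi_n(Z)}{\chi_n(\Zt)}=\frac{\chi_n(\Xt)\,\chi_n(Z)}{\chi_n(\Zt)}.
\]
Comparing Euler factors gives $\zeta_X=\zeta_{\Xt}\zeta_Z/\zeta_{\Zt}$. Apply Lemma~\ref{L:charp} to $Z$, to $\Zt$, and to the components of $\Xt$ of positive characteristic. The remaining components are the schemes $\Spec\sO_F$. This proves Theorem~\ref{T:n}.

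\section{Example 1: complete intersection orders}\label{S:lci}

Let $\sO$ be an order of rank $d$ in a product $E$ of number fields, and suppose that it is a local complete intersection. Give $E_\R$ Lebesgue measure at the real places and twice Lebesgue measure at the complex places, so that $\sO$ has covolume $\lvert\Disc\sO\rvert^{1/2}$. The \defi{regulator} $R_n(\sO)$ is the covolume of the image of $H^1(\sO,\Z(n))\oplus B$ in $E_\R$.

Corollary~\ref{C:lci} follows from Theorem~\ref{T:n} and the next proposition, which holds whether or not the fields are abelian.

\begin{proposition}
We have $G^0_\times=G^0_+=0$, and
\[
\prod_{i\ge1}\vol(W^i/G^i_+)^{(-1)^{i-1}}=(n-1)!^{\,d}\,\lvert\Disc\sO\rvert^{\,n-1/2}.
\]
\end{proposition}

\begin{proof}
After completion at a maximal ideal, $L_{\sO/\Z}$ is given by a square Jacobian matrix $\mathcal J$ between free modules in degrees $-1$ and $0$. Hence $\LL^a$ is the associated Koszul complex of free modules in degrees $-a,\dots,0$. For $a\ge1$ its cohomology is finite, so $H^{-a}(\LL^a)=0$. By (a), $N^n$ lies in degrees $\ge1$. This gives the first claim.

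For a generic square matrix, the Koszul complex with $a\ge1$ is acyclic where $\det\mathcal J$ is invertible. So its determinant is, up to sign, a power of $\det\mathcal J$. Specializing to $\mathrm{diag}(t,1,\dots,1)$ shows that the exponent is $(-1)^{a-1}$. By Tate's theorem \cite[Appendix]{MR}, the norm of $\det\mathcal J$ generates the local discriminant. So $\LL^a[-a]$ has multiplicative Euler characteristic $\lvert\Disc\sO\rvert^{-1}$ for each $a\ge1$.

By (a), the fiber of $D\to\sO$ is built from the complexes $\LL^j[-j]$ and $(\sO/j)[-1]$ for $1\le j<n$, and from complexes of Euler characteristic $1$. Its Euler characteristic is therefore $\lvert\Disc\sO\rvert^{1-n}(n-1)!^{-d}$. The product in the statement is the covolume of $\sO$ divided by this number.
\end{proof}

For instance, let $\sO=\Z[x]/(x^2-1)$ and $n=2$. Then $\zeta_\sO(2)=(1-2^{-2})\zeta(2)^2=\pi^4/48$. Also $r_1=2$, $\Disc\sO=4$ and $R_2(\sO)=(2\pi)^4$. So Corollary~\ref{C:lci} says that
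\[
\prod_{i\ge1}\bigl(\#H^i(\sO,\Z(2))\bigr)^{(-1)^i}=\frac1{24}.
\]

\section{Example 2: a fat point}\label{S:fat}

One might hope that the factor with $i=0$ in \eqref{E:chi} is always $1$, so that it would suffice to discard the degrees $i\le0$. This fails already in dimension $0$. The cause is torsion in crystalline cohomology, of the kind observed by Berthelot and Ogus \cite{BO}.

\begin{proposition}
Let $X=\Spec\F_p[x,y]/(x,y)^2$. If $p$ is sufficiently large and $n>4p$, then $\#G^0_\times<\#G^0_+$.
\end{proposition}

\begin{proof}
Take $i=0$ and $M=\square$ in Section~\ref{S:frob}. Then $G^0_\times=\ker(c-\varphi)$ and $G^0_+=\ker c$, and both are finite. The grading of the ring by degree gives $P=\prod_{w\ge1}P_w$ and $Q=\prod_{w\ge1}Q_w$, with $c(P_w)\subseteq Q_w$ and $\varphi(P_w)\subseteq Q_{pw}$.

The lift $\Z_p[x,y]/(x,y)^2$ is the algebra of a pointed monoid. Resolving the monoid by free ones gives a simplicial resolution by polynomial rings with generators of positive weight and compatible Frobenius lifts. Then $N^j$ is computed termwise by the complexes $(p^{\max(j-a,0)}\Omega^a)_a$, and $\varphi$ is Frobenius divided by $p^n$ \cite[\S8]{BMS}. In weight $w$, only $a\le w$ occurs. We deduce the following.
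\begin{itemize}
\item The Euler homotopy shows that $w$ kills the cohomology of $N^0$ in weight $w$.
\item For $n\ge w$, the map $c\colon P_w\to Q_w$ is divisible by $p^{n-w}$.
\item For $n\ge w$, the map $\varphi\colon P_w\to Q_{pw}$ is bijective. Indeed, modulo $p$ the map of complexes is the Cartier isomorphism from the weight $w$ part of $\bigoplus_a\bigwedge^aL_{X/\F_p}[-a]$ to the weight $pw$ part of $N^0/p$.
\end{itemize}
For odd $p$ and $n>4p$, it follows that $c$ vanishes on $P_4$ and $P_{4p}$. Let $z\in\ker(c-\varphi)$. Then $\varphi(z_4)=c(z_{4p})=0$, so $z_4=0$. Also, the lowest nonzero component of $z$ lies in $\ker c$. Hence $\#\ker(c-\varphi)\le\#\ker c/\#P_4$. It remains to show that $P_4\simeq Q_{4p}$ is nonzero.

Let $b_i$ and $h_i$ be the dimensions over $\F_p$ of $H^i(N^0)$ and $H^i(N^0/p)$ in weight $4p$. Then $h_i=b_i+b_{i+1}$. By the Cartier isomorphism, $h_i$ is computed by the weight $4$ part of $\bigoplus_a\bigwedge^aL[-a]$. For large $p$ and $-3\le i\le-1$, we may compute it in characteristic $0$.

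There the ring is Koszul, with Poincar\'e series $1/(1-2t)$. So its minimal model has $2,3,2,3$ generators of weights $1,2,3,4$, in homological degrees $0,1,2,3$ respectively. In weight $4$, the complex $\bigwedge^aL[-a]$ lies in degrees $2a-4$ and $2a-3$, and it vanishes for $a=0$. Only $a=1$ contributes to negative degrees, with terms of dimension $3$ in degree $-2$ and $4$ in degree $-1$. Thus $h_{-3}=0$ and $h_{-1}-h_{-2}=1$. This gives $b_{-2}=0$ and then $b_0=1$.
\end{proof}

\end{document}
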